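\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{fact}[equation]{Fact}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\MN}{\mathcal M}
\newcommand{\MC}{\mathcal M^{\rm c}}
\newcommand{\OC}{\Omega^{\rm c}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{Maximal operators on Lorentz spaces when the metric is fixed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the set of pairs $(1/q,1/r)$ for which a Hardy--Littlewood maximal operator maps $L^{p,q}(\mu)$ to $L^{p,r}(\mu)$, when the metric is given and only the measure $\mu$ varies. On a complete Riemannian or sub-Riemannian manifold, either the centered operator is of weak type $(1,1)$ for all measures, or every set allowed by the general necessary conditions occurs, with its boundary points prescribed. Every such set also occurs for the noncentered operator over Euclidean balls in $\RR^d$, $d\ge4$. The plane is different: for every measure, restricted strong type $(p,p)$ implies strong type $(p,p)$. This implication fails in $\RR^3$.
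\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\rho)$ be a metric space whose closed balls are compact. By a measure we mean a nonzero Borel measure $\mu$ which is finite on balls. The centered and noncentered Hardy--Littlewood maximal operators are given by
\[
\MC f(x)=\sup_{s>0}\frac1{\mu(B(x,s))}\int_{B(x,s)}|f|\,d\mu,
\qquad
\MN f(x)=\sup_{B\ni x}\frac1{\mu(B)}\int_B|f|\,d\mu .
\]
Balls are open, and those of measure zero are skipped.

Without the doubling condition these operators may behave badly. The weak type $(1,1)$ inequality fails for $\MN$ and the Gaussian measure in the plane (Sj\"ogren \cite{Sj}), and for $\MC$ and a suitable measure on the hyperbolic plane (Aldaz \cite{Al1}). Other specific measures on $\RR^d$ are treated in \cite{NSSS,BuL}. H.-Q.~Li \cite{Li} built spaces on which $L^p$ boundedness begins at a prescribed exponent.

A much finer picture is due to Kosz. Fix $p\in(1,\infty)$ and let $\OC(\mu)$ be the set of all $(1/q,1/r)\in[0,1]^2$ such that $\MC$ is bounded from $L^{p,q}(\mu)$ to $L^{p,r}(\mu)$. Define $\Omega(\mu)$ in the same way with $\MN$. By \cite[Theorems 4.4.1 and 4.4.2]{K1}, see also \cite{K2}, a nontrivial set $\OC(\mu)$ is, up to boundary points, the region under the graph of a concave nondecreasing function $F\colon[\delta,1]\to[0,1]$ with $F(u)\le u$. Each such region occurs in some metric measure space, with the graph either included or excluded. The metric in these examples is designed separately for each $F$, and the description of the possible boundary points is left open there.

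In this paper the metric is a classical one, given in advance, and we are free to choose only the measure. Put $\Delta=\{(u,w):0\le w\le u\le1\}$. We call a set $\Omega\subset\Delta$ \emph{admissible} if it is convex, of type $F_\sigma$, and contains $[u,1]\times[0,w]$ whenever it contains $(u,w)$. The empty set and all the regions above are admissible. If $\mu$ has finite support, then $\OC(\mu)=\Omega(\mu)=[0,1]^2$. Otherwise both sets are admissible (Lemma~\ref{L-nec}).

Our first result concerns the centered operator. A \emph{Besicovitch family} is a finite family of balls which have a common point and none of which contains the center of another.

\begin{theorem}\label{T1}
Let $X$ be a connected complete Riemannian manifold, and let $\rho$ be the sub-Riemannian distance given by a smooth bracket generating subbundle $\mathcal H\subset TX$ (the case $\mathcal H=TX$ is allowed). Fix $p\in(1,\infty)$. Then one of the following holds.
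\begin{enumerate}[label=\rm(\Alph*)]
\item Besicovitch families in $X$ have bounded cardinality, and $\OC(\mu)=\Delta$ for every measure with infinite support.
\item There are arbitrarily large Besicovitch families in $X$, and for every admissible $\Omega$ there is a finite measure $\mu$ with full support such that $\OC(\mu)=\Omega$.
\end{enumerate}
\end{theorem}

Case (B) includes the hyperbolic spaces of dimension at least $2$: take balls of radius $R+1$ centered on distinct rays from a point, at a large distance $R$ from it. It also includes all sub-Riemannian Carnot groups of step at least $2$, by a theorem of Le Donne and Rigot \cite[Theorem 1.9]{LR}. Thus all the sets found by Kosz, and every possible behavior on their boundaries, appear already on the hyperbolic plane or on the Heisenberg group. The closest earlier result on a fixed metric is that of Aldaz \cite{Al2}, who showed that Besicovitch families have bounded cardinality exactly when $\MC$ has weak type bounds independent of the measure.

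Euclidean spaces fall under (A), so for them the question concerns $\MN$. On the line $\MN$ is always of weak type $(1,1)$. In higher dimensions we have the following two theorems.

\begin{theorem}\label{T2}
Fix $p\in(1,\infty)$ and an admissible set $\Omega$, and equip $\RR^d$ with the Euclidean metric.
\begin{enumerate}[label=\rm(\alph*)]
\item If $d\ge4$, then $\Omega(\mu)=\Omega$ for some finite measure $\mu$ with full support.
\item If $d=3$, then $\Omega\cap\big([\frac1p,1]\times[0,\frac1p]\big)\subset\Omega(\mu)\subset\Omega$ for some finite measure $\mu$ with full support.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T3}
Let $\mu$ be any measure on the Euclidean plane, $p\in(1,\infty)$, and $r\in[1,p]$. If $\MN$ is bounded from $L^{p,1}(\mu)$ to $L^{p,r}(\mu)$, then it is bounded on $L^{p,r}(\mu)$. In particular, $\MN$ is bounded on $L^p(\mu)$ if and only if $\int(\MN\one_E)^p\,d\mu\le C\mu(E)$ for all Borel sets $E$.
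\end{theorem}

So the admissible set $\{1\}\times[0,1/p]$ occurs in $\RR^d$ if and only if $d\ge3$. We do not know whether \emph{every} admissible set occurs in $\RR^3$.

We use Kosz's scheme of combining finite test spaces whose maximal operators have norms of size $1+\lambda N^{1-1/q}M^{1/r}$. The work lies in finding such objects inside a given geometry. Section~\ref{S2} contains preliminaries, and Section~\ref{S3} adapts the combining technique to a fixed metric. Three types of test graphs are studied in Section~\ref{S4}. Theorems~\ref{T1} and~\ref{T2} are deduced in Section~\ref{S5}. Theorem~\ref{T3} needs a different method and is proved in Section~\ref{S6}. Section~\ref{S7} contains further comments.

\subsection*{Basic notation}
We always write $u=1/q$ and $w=1/r$. A prime on an exponent denotes its conjugate, and $[n]=\{1,\dots,n\}$. Maximal operators are applied only to nonnegative functions. Unless stated otherwise, the constants in $\lesssim$ and $\simeq$ depend only on $p$, $q$, and $r$.

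\section{Preliminaries}\label{S2}

We let $\|f\|_{p,q}$ be the norm of $t^{1/p}f^*(t)$ in $L^q(dt/t)$. It is equivalent to a norm, and to the supremum of $\int fg$ over $\|g\|_{p',q'}\le1$, see \cite{BS}. The following properties are standard.

\begin{fact}\label{F}
\begin{enumerate}[label=\rm(\alph*)]
\item If $\mu(E_j)\le2^j$ for $j\in\ZZ$, then $\|\sum_ja_j2^{-j/p}\one_{E_j}\|_{p,q}\lesssim\|a\|_{\ell^q}$. Every $f$ is dominated a.e.\ by such a sum with $\|a\|_{\ell^q}\lesssim\|f\|_{p,q}$.
\item Let $f$ be supported in the union of disjoint finite sets $Y_1,Y_2,\dots$, where each point of $Y_k$ has mass at least $\mu(Y_{k+1}\cup Y_{k+2}\cup\cdots)$. Then $\|f\|_{p,q}\simeq\|(\|f\one_{Y_k}\|_{p,q})_k\|_{\ell^q}$.
\item If $r\ge p$, then $\|\sup_jg_j\|_{p,r}^p\le\sum_j\|g_j\|_{p,r}^p$. If $r\le p$, then $\|(\sum_jg_j^r)^{1/r}\|_{p,r}^r\le\sum_j\|g_j\|_{p,r}^r$.
\end{enumerate}
\end{fact}

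\noindent Indeed, the sum $h$ in (a) satisfies $h^{**}(2^m)\le\sum_ja_j2^{-j/p}\min\{1,2^{j-m}\}$, and for the second claim one takes $E_j=\{f>f^*(2^j)\}$ and $a_j=2^{j/p}f^*(2^{j-1})$. Part (b) is \cite[Lemma 4.1.5]{K1}. Part (c) follows from Minkowski's inequality applied to distribution functions, and from the triangle inequality in $L^{p/r,1}$.

\begin{lemma}\label{L-nec}
If $\mu$ has infinite support, then $\OC(\mu)$ and $\Omega(\mu)$ are admissible.
\end{lemma}

\begin{proof}
We have $\Omega(\mu)\subset\OC(\mu)\subset\Delta$ by \cite[Observation 4.1.6]{K1}. Monotonicity follows from the inclusions between Lorentz spaces. Convexity is the interpolation theorem in the second index, which holds for monotone sublinear operators (see \cite[Theorem 5.3.1]{BL} and \cite[Appendix]{K1}). Finally, $\MN$ has norm at most $m$ if and only if $\|h\|_{p,r}\le m\|f\|_{p,q}$ for all integrable simple functions $f,h$ with $0\le h\le\MN f$. Each of these conditions is closed in $(u,w)$, so $\Omega(\mu)$ is of type $F_\sigma$. The same argument applies to $\MC$.
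\end{proof}

\begin{lemma}\label{L-convex}
For every admissible $\Omega$ there are $\lambda_n>0$ and $N_n,M_n\in\NN$ such that
\[
\Omega=\big\{(u,w)\in\Delta:\sup_n\lambda_nN_n^{1-u}M_n^w<\infty\big\}.
\]
\end{lemma}

\begin{proof}
For $\Omega=\emptyset$ take $\lambda_n=n$. Otherwise write $\Omega=\bigcup_{m\ge1}K_m$ with $K_m$ nonempty and compact, and put $\Gamma=[0,\infty)\times(-\infty,0]$. The set
\[
G_0=\bigcup_m\,(K_m+\Gamma)\times[m,\infty)
\]
is closed and lies in the octant $[0,\infty)\times(-\infty,1]\times[1,\infty)$. Let $G$ be its closed convex hull. By Carath\'eodory's theorem each point of $G$ is a limit of convex combinations $\sum_{i=1}^4t_ig_i$ with $g_i\in G_0$. Because of the octant the terms $t_ig_i$ stay bounded, so we may assume that $t_i$ and $t_ig_i$ converge. If $\lim t_i>0$, then $g_i$ converges in $G_0$. Otherwise $\lim t_ig_i\in\Gamma\times[0,\infty)$. Since $\Omega$ is convex, the projection of $G$ to the plane equals $\Omega+\Gamma$.

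Thus $G$ is the epigraph of a lower semicontinuous convex function which is finite exactly on $\Omega+\Gamma$. This function is the supremum of a sequence of affine functions $c_n-a_nu+b_nw$. They are bounded above on $K_1+\Gamma$, so $a_n,b_n\ge0$. As $(\Omega+\Gamma)\cap\Delta=\Omega$, we can take $\lambda_n=e^{c_n-a_n}$, $N_n=\lceil e^{a_n}\rceil$, and $M_n=\lceil e^{b_n}\rceil$.
\end{proof}

\section{Combining technique}\label{S3}

A \emph{test graph} consists of two disjoint finite sets, $U$ (the \emph{sources}) and $V$ (the \emph{targets}), a positive weight $\nu$ on the set $U\cup V$ of \emph{vertices}, and sets $S_x\subset U$, $x\in V$, such that $\nu(S_x)\le\nu(x)$. We write $\bar S_x=S_x\cup\{x\}$ and
\[
Tf(x)=\frac1{\nu(x)}\sum_{y\in S_x}f(y)\nu(y),\qquad x\in V,
\]
with $Tf=0$ on $U$. Let $\|T\|_{q\to r}$ be the norm of $T$ from $L^{p,q}(\nu)$ to $L^{p,r}(\nu)$. It does not change if $\nu$ is multiplied by a constant.

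Suppose that the vertices are placed at distinct points of $X$, and that $Z$ is a finite set of further points, called \emph{guards}. A ball is \emph{free} if it misses $Z$, and its \emph{trace} is its intersection with $U\cup V$. We speak of an \emph{embedding} if the following conditions hold.
\begin{enumerate}[label=(E\arabic*)]
\item For each $x\in V$ there is a free ball $B_x$ with trace $\bar S_x$.
\item If the trace of a free ball has at least two points, then it contains some $x\in V$ and is contained in $\bar S_x$.
\end{enumerate}
In a \emph{centered embedding} $B_x$ has center $x$, and (E2) is required only for balls centered at vertices. A test graph \emph{fits} in $X$ if for every finite $F\subset X$ it has an embedding in which the vertices and the balls $B_x$ avoid $F$. Fitting \emph{in the centered sense} is defined likewise.

The next result plays the role of \cite[Proposition 4.1.10]{K1}.

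\begin{proposition}\label{P}
Consider a sequence of test graphs, with operators $T_n$, which fit in $X$. Then there is a finite measure $\mu$ on $X$ with full support such that
\[
\Omega(\mu)=\big\{(u,w)\in\Delta:\sup_n\|T_n\|_{q\to r}<\infty\big\}.
\]
The same holds for $\OC(\mu)$ if the graphs fit in the centered sense.
\end{proposition}

\begin{proof}
We form a list $Y_1,Y_2,\dots$ of disjoint finite sets. In the $n$th step we first append, as a singleton, the $n$th point of a fixed dense sequence, unless it has been used. Then we embed the $n$th graph avoiding all the points used so far. We append its unused guards as singletons, and finally its set of vertices.

On each singleton let $\mu$ be a point mass, and on each set of vertices a multiple of $\nu$. Let $a_k$ be the least mass of a point of $Y_k$. Put $Y_{>k}=\bigcup_{j>k}Y_j$ and $\tau_k=\mu(Y_{>k})$. We make the masses decrease so fast that
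\[
\tau_k\le a_k,\qquad(\tau_k/a_k)^{1/p}+a_k^{-1}\tau_k^{1/p'}\mu(Y_k)^{1/p}\le2^{-k}.
\]
The rest of the argument is the same for both operators. By Lemma~\ref{L-nec} only $q\le r$ matters. Each ball $B_x$ misses all earlier sets on the list, so $\mu(B_x)\le3\mu(\{x\})$. Hence $\MN f\ge T_nf/3$, which gives one inclusion.

For the other, let $\|f\|_{p,q}=1$ and $y\in Y_j$. Take a ball $B$ used in the definition of $\MN f(y)$, and let $k\le j$ be the first index with $B\cap Y_k\ne\emptyset$. The average of $f$ over $B$ is at most its average over $B\cap Y_k$ plus
\[
a_k^{-1}\int_{Y_{>k}}f\,d\mu\lesssim a_k^{-1}\tau_k^{1/p'}.
\]
If $k<j$, we use $f\lesssim a_k^{-1/p}$ on $Y_k$. Therefore
\[
\MN f\lesssim\sum_jh_j+\sum_k\Big(a_k^{-1/p}\one_{Y_{>k}}+a_k^{-1}\tau_k^{1/p'}\one_{Y_k\cup Y_{>k}}\Big),
\]
where $h_j(y)$, $y\in Y_j$, is the largest average over $B\cap Y_j$ among the balls with $k=j$. The last sum belongs to $L^{p,1}(\mu)$. If $Y_j$ is a singleton, then $h_j=f\one_{Y_j}$. If $Y_j$ carries the $n$th graph, then the balls in question are free. So (E2) gives, with $f_j=f\one_{Y_j}$,
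\[
\mu(\{h_j>t\})\le\mu(\{f_j>t\})+2\mu(\{f_j+T_nf_j>t\}),
\]
and $\|h_j\|_{p,r}\lesssim(1+\|T_n\|_{q\to r})\|f_j\|_{p,q}$. It remains to apply Fact~\ref{F}(b) twice and to use $\ell^q\subset\ell^r$.
\end{proof}

\section{Test graphs}\label{S4}

Throughout this section $\lambda>0$ and $N,M\in\NN$ are fixed, and $q\le r$. Each graph has $N$ classes of sources $U_i$ and $M$ classes of targets $V_k$. We aim at the estimate
\begin{equation}\label{goal}
\|T\|_{q\to r}\simeq\lambda N^{1-u}M^w .
\end{equation}

\subsection{Test graphs of type I}
These are, in essence, the test spaces of \cite[Subsection 4.4.1]{K1} without their metric. Take integers $1=h_1<\dots<h_N<n_1<\dots<n_M$, each dividing the next. Let $U_i$ and $V_k$ be the partitions of $[0,1)$ into $h_i$ and $n_k$ equal half-open intervals, and let $S_x$ consist of the $N$ sources containing $x$. Put
\begin{equation}\label{weights}
\nu=h_i^{p'-1}\ \text{ on }U_i,\qquad\nu=\lambda^{-p'}n_k^{p'-1}\ \text{ on }V_k.
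\end{equation}
We let the integers grow so fast that each vertex outweighs all the preceding classes together.

\begin{lemma}\label{L-I}
Graphs of type I satisfy \eqref{goal}.
\end{lemma}

\begin{proof}
Comparing distribution functions gives $\|\one_{V_k}T(f\one_{U_i})\|_{p,r}=\lambda\|f\one_{U_i}\|_{p,r}$. By Fact~\ref{F}(b),
\[
\|Tf\|_{p,r}\lesssim\lambda M^w\sum_i\|f\one_{U_i}\|_{p,q}\lesssim\lambda N^{1-u}M^w\|f\|_{p,q}.
\]
Conversely, take $f=\sum_ih_i^{1-p'}\one_{U_i}$ and $g=\lambda\sum_kn_k^{-1}\one_{V_k}$. Then $\|f\|_{p,q}\lesssim N^u$ and $\|g\|_{p',r'}\lesssim M^{1-w}$ by Fact~\ref{F}(a), while $\int gTf\,d\nu=\lambda NM$.
\end{proof}

\begin{lemma}\label{L-manifold}
Let $X$ be as in Theorem~\ref{T1}, with arbitrarily large Besicovitch families. Then every graph of type I fits in $X$ in the centered sense.
\end{lemma}

\begin{proof}
Number the targets $1,\dots,n$ in the order of their left endpoints. A source $y$ is then joined exactly to the targets $l$ in some interval $i(y)\le l\le j(y)$. Choose distinct numbers $\alpha_y\in(j(y)+\frac12,j(y)+1)$. Then choose $\eta\in(0,\frac12)$ such that $6n\eta<|\alpha_y-\alpha_{y'}|$ for $y\ne y'$.

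\emph{Step 1. There are arbitrarily large Besicovitch families avoiding a given finite set.} It suffices to turn a large family into one that misses a given point $z$, by discarding and shrinking balls. If half of the balls miss $z$, we keep those. Otherwise we keep the balls containing $z$ and shrink them to $B(x_l,\rho(x_l,z))$, where $x_l\ne z$ are the centers. Let $\ep$ be the minimum of $1$ and the new radii. The $l$th ball contains $B(z_l,\ep)$, where $z_l$ lies on a shortest path from $z$ to $x_l$ and $\rho(z,z_l)=\ep$. By the local doubling property \cite{NSW}, the sphere of radius $\ep$ about $z$ is covered by $C_z$ balls of radius $\ep$, with $C_z$ independent of $\ep\le1$. The center of one of them lies in a fraction $1/C_z$ of our balls, and we keep these.

\emph{Step 2. Linearization.} Take a very large family from Step 1, with centers $x_l$. By Agrachev's theorem \cite{Ag}, for each $x$ there is an open dense set of points $o$ near which $\rho(x,\cdot)$ is smooth. The shortest path from $x$ to such a point is the normal geodesic determined by the differential of $\rho(x,\cdot)$ at $o$. Choose $o$ in the intersection of our balls which has this property for all $x_l$, and let $\xi_l$ be the differentials. Their restrictions to $\mathcal H_o$ have norm $1$. The covectors $\xi_l$ are distinct, since otherwise one center would lie on the shortest path from $o$ to another center, hence in the ball about the latter.

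After passing to a fixed fraction of the family, all the restrictions are within $\eta$ of $\langle v,\cdot\rangle$ for one unit vector $v\in\mathcal H_o$. The rank of $\mathcal H$ is at least $2$, because a line or a circle has no large Besicovitch families. The covectors $\xi_l/\xi_l(v)$ are distinct and agree on $v$. Hence, for a generic unit vector $e\perp v$ in $T_oX$ close enough to $\mathcal H_o$, the numbers $t_l=\xi_l(e)/\xi_l(v)$ are distinct and lie in $[-3\eta,3\eta]$.

Every sufficiently large finite set of reals contains $t_0,\dots,t_n$ such that the differences $t_l-t_0$, $l\in[n]$, have the same sign and grow at least by the factor $8n$ at each step. To see this, cut the convex hull of the set into $24n$ equal parts, and record the endpoint of the hull which is farther from the most populated part. Repeat this inside that part, $2n$ times in all. Let $t_0$ be a surviving point, and keep $n$ recorded points lying on one side of it.

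We keep the corresponding balls $1,\dots,n$, put $s_l=|t_l-t_0|$, and replace $e$ by $\pm(e-t_0v)$. Then
\[
\xi_l(e)=-s_l\xi_l(v),\qquad0<s_l\le6\eta,\qquad s_{l+1}\ge8ns_l,\qquad|\alpha e+\beta v|\ge|\alpha|.
\]
Take a chart about $o$ in which a unit horizontal field extending $v$ is constant, and put $P(\alpha,\beta)=o+\ep(\alpha e+\beta v)$. As $\ep\to0$,
\begin{gather*}
\rho(x_l,P(\alpha,\beta))=\rho(x_l,o)+\ep\,\xi_l(v)(\beta-s_l\alpha)+o(\ep),\\
\rho(P(\alpha,\beta),P(\alpha,\beta'))\le\ep|\beta-\beta'|,\qquad\rho(P(\alpha,\beta),P(\alpha',\beta'))\ge\ep|\alpha-\alpha'|-o(\ep).
\end{gather*}
The last bound holds because $\rho$ dominates the Riemannian distance.

\emph{Step 3. The embedding.} Place the target $l$ at $x_l$ and the source $y$ at $P(\alpha_y,s_{i(y)}/4)$. The guards are $z_l=P(l+\frac12,s_l/2)$ and $z_y=P(\alpha_y,6n\eta)$. Let $B_l=B(x_l,\rho(x_l,z_l))$. For small $\ep$ this ball lies in the $l$th original ball, so it misses the given finite set and the other targets. For fixed $(\alpha,\beta)$ and small $\ep$, it contains $P(\alpha,\beta)$ if $\beta<s_l(\alpha-l)$ and misses it if $\beta>s_l(\alpha-l)$.

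The number $s_l(\alpha_y-l)$ is negative for $l>j(y)$, exceeds $s_{i(y)}/2$ for $i(y)\le l\le j(y)$, and is less than $s_{i(y)}/8$ for $l<i(y)$. Thus $B_l$ has the required trace. The same comparisons show that it is free. A free ball centered at $x_l$ lies in $B_l$. A free ball centered at a source has radius at most $6n\eta\ep$, so it contains no other vertex.
\end{proof}

\subsection{Euclidean models}
For $\MN$ we have to control all balls. It is convenient to work with a degenerate version of them. Let $\mathcal F_d$ be the span of the functions $1,z_1,\dots,z_d,z_1^2$ on $\RR^d$. A \emph{model} of a test graph consists of a placement of its vertices in $\RR^d$, a set of guards $Z$, and functions $\ell_x\in\mathcal F_d$, $x\in V$, with nonpositive coefficient of $z_1^2$, subject to two conditions.
\begin{enumerate}[label=(M\arabic*)]
\item $\ell_x$ is positive on $\bar S_x$, and negative at all other vertices and on $Z$.
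\item Let $0\ne\ell\in\mathcal F_d$ satisfy $\ell\le0$ on $Z$ and $\ell\ge0$ at two vertices $v\ne v'$. Then there is $x\in V$ such that $v,v'\in\bar S_x$ and, if $v$ and $v'$ are both sources, $\ell(x)>0$.
\end{enumerate}
A violation of (M2) is a closed condition on $\ell$ and on the positions of the points. By compactness of the unit sphere of $\mathcal F_d$, we can therefore replace $Z$ by a finite subset. After that, each of (M1) and (M2) survives small perturbations.

\begin{lemma}\label{L-model}
A test graph which has a model in $\RR^d$ fits in every Euclidean space of dimension at least $d$.
\end{lemma}

\begin{proof}
We may assume that $Z$ is finite and contains no vertex, and that the coefficient of $z_1^2$ in each $\ell_x$ is negative. By the same compactness, (M1) and (M2) remain true if $z_1^2$ is replaced by $z_1^2+\delta^2(z_2^2+\dots+z_d^2)$ with $\delta$ small. After the map $z\mapsto(z_1,\delta z_2,\dots,\delta z_d)$, Euclidean balls are exactly the nonempty sets $\{\ell>0\}$ with negative quadratic coefficient. So (M1) gives (E1). By (M2), a trace of a free ball which has two points contains a target $x$. Applying (M2) to the pairs $x,v$ gives (E2). Finite sets are avoided by translation, and balls in a larger space meet $\RR^d$ in balls.
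\end{proof}

We will use the following remark repeatedly. If $z,v,z',v'$ lie on a line in this order, then the vanishing of the third divided difference gives
\begin{equation}\label{four}
c_1P(v)+c_2P(v')=c_3P(z)+c_4P(z')
\end{equation}
for all polynomials $P$ of degree at most $2$, with positive $c_i$ independent of $P$. In particular, if $P\ge0$ at $v,v'$ and $P\le0$ at $z,z'$, then $P$ vanishes on the line.

\subsection{Test graphs of type II}
These graphs are made of rational points and lines in the projective plane. Let $\mathcal P(H)$ be the set of primitive vectors in $\ZZ^3$ of length at most $H$, taken up to sign. Let $I(E,F)$ be the number of orthogonal pairs in $E\times F$.

For a primitive vector $y$ the plane lattice $y^\perp\cap\ZZ^3$ has covolume $|y|$. Two of its nonparallel vectors span a triangle of area at least $|y|/2$. Ordering the primitive ones by angle, we get the well-known bound
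\begin{equation}\label{degree}
I(\{y\},\mathcal P(K))\lesssim1+K^2/|y|.
\end{equation}
Summing over the smaller of the two sets gives $I(\mathcal P(H),\mathcal P(K))\lesssim H^2K^2$ for all $H,K>0$.

Now let $H\ge1$ and let $K^2/H$ be large. By the pigeonhole principle each plane lattice of covolume at most $H$ has $\gtrsim K^2/H$ nonzero vectors of length at most $K$. Counting all orthogonal pairs of nonzero integer vectors, we obtain
\[
\sum_{a,b\ge1}I(\mathcal P(H/a),\mathcal P(K/b))\gtrsim H^2K^2.
\]
The terms with $\max\{a,b\}>C$ contribute $O(H^2K^2/C)$, and the term $a=b=1$ is the largest one. Hence $I(\mathcal P(H),\mathcal P(K))\simeq H^2K^2$. By the upper bound this persists after removing $\mathcal P(H/R)$ and $\mathcal P(K/R)$, where $R\ge2$ is a large absolute constant.

Let $n$ be large in terms of $p,\lambda,N,M$, and put $H_i=R^in$ and $K_k=R^kn$. Take $U_i=\mathcal P(H_i)\setminus\mathcal P(H_{i-1})$, and let $V_k$ be a disjoint copy of $\mathcal P(K_k)\setminus\mathcal P(K_{k-1})$. Let $S_x$ consist of the sources orthogonal to $x$, and set
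\[
\nu=H_i^{p'-3}\ \text{ on }U_i,\qquad\nu=\lambda^{-p'}K_k^{2p'-3}\ \text{ on }V_k.
\]
By \eqref{degree} we have $\nu(S_x)/\nu(x)=O(n^{1-p'})$ as $n\to\infty$, so this is a test graph.

\begin{lemma}\label{L-II}
Graphs of type II satisfy \eqref{goal}.
\end{lemma}

\begin{proof}
For $f=\sum_iH_i^{1-p'}\one_{U_i}$ and $g=\lambda\sum_kK_k^{-2}\one_{V_k}$ we have $\|f\|_{p,q}\lesssim N^u$, $\|g\|_{p',r'}\lesssim M^{1-w}$, and $\int gTf\,d\nu\simeq\lambda NM$. This is the lower bound.

The Szemer\'edi--Trotter theorem \cite{ST} says that $a$ points and $b$ lines in the real plane have $O((ab)^{2/3}+a+b)$ incidences. Let $E\subset U_i$ and $F\subset V_k$ have at most $sH_i^3$ and $tK_k^3$ elements, respectively. Using also \eqref{degree}, we get
\[
\frac{I(E,F)}{H_i^2K_k^2}\lesssim\min\{1,s,t,(st)^{2/3}\}+\min\{s,t,\ep(s+t)\},
\]
where $\ep=\max_{i,k}\max\{H_i/K_k^2,K_k/H_i^2\}$ tends to $0$ as $n\to\infty$. The point $(1/p,1/p')$ lies in the interior of the convex hull of $(0,0)$, $(1,0)$, $(0,1)$, and $(\frac23,\frac23)$. Also, the second minimum is at most $\min\{s,t\}^{1-\delta}(2\ep\max\{s,t\})^\delta$. So for a small $\delta=\delta(p)>0$ the right side is
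\[
\lesssim s^{1/p}t^{1/p'}\big(\omega(s)\omega(t)+\ep^\delta\omega(s/t)\big),\qquad\omega(s)=\min\{s,1/s\}^\delta.
\]

Dominate arbitrary $f$ and $g$ by $\sum_ja_j2^{-j/p}\one_{E_j}$ and $\sum_lb_l2^{-l/p'}\one_{F_l}$ as in Fact~\ref{F}(a). We apply the last bound to $E_j\cap U_i$ and $F_l\cap V_k$, with $s_{ij}=2^jH_i^{-p'}$ and $t_{kl}=2^l\lambda^{p'}K_k^{-2p'}$. This gives
\[
\int gTf\,d\nu\lesssim\lambda\sum_{i,k}\sum_{j,l}a_jb_l\big(\omega(s_{ij})\omega(t_{kl})+\ep^\delta\omega(s_{ij}/t_{kl})\big).
\]
The sequence $(\sum_i\omega(s_{ij}))_j$ has norm $\lesssim1$ in $\ell^\infty$ and $\lesssim N$ in $\ell^1$, hence $\lesssim N^{1-u}$ in $\ell^{q'}$. Similarly, $(\sum_k\omega(t_{kl}))_l$ has norm $\lesssim M^w$ in $\ell^r$. For fixed $i,k$ the factor $\omega(s_{ij}/t_{kl})$ is a summable convolution kernel. Since $q\le r$, we obtain $\|T\|_{q\to r}\lesssim\lambda(N^{1-u}M^w+\ep^\delta NM)$. It remains to take $n$ so large that $\ep^\delta NM\le1$.
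\end{proof}

The next proof starts from a device known in computational geometry, the squaring of the equations of lines (cf.\ \cite{Er}).

\begin{lemma}\label{L-R4}
Every graph of type II has a model in $\RR^4$.
\end{lemma}

\begin{proof}
After a projective transformation the sources are points of the $(a,b)$-plane with distinct abscissas. Each $S_x$ is the set of sources on a line $L_x=0$, where $L_x=b-\alpha_xa-\beta_x$, and these lines are distinct. Place $x$ at a point of its line which lies on none of the others, keeping all abscissas distinct.

We add a height $h$ and map $(a,b,h)$ to $(a,b,ab,b^2+h)\in\RR^4$. The elements of $\mathcal F_4$ become the functions $P(a,b)+\kappa h$, where $P$ is any polynomial of degree at most $2$ and $\kappa$ is its coefficient of $b^2$. Give the sources the height $-\ep^2$ and the targets the height $-\ep$.

For each pair of vertices $v\ne v'$ choose points $z,z'$ on their line as in \eqref{four}. Put guards of height $0$ at $z$, $z'$, $z\pm(0,1)$, and $z'\pm(0,1)$. If this line is not one of the lines $L_x=0$, choose $z,z'$ off all of them, and add guards of height $-2\ep$ at $z$ and $z'$. For small $\ep$ the functions $\ell_x=-L_x^2-h-\ep^3$ satisfy (M1).

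Let $\ell=P+\kappa h$ and $v,v'$ be as in (M2). If $\kappa>0$, then $P>0$ at $v,v'$ and $P\le0$ at $z,z'$, contrary to \eqref{four}. If $\kappa=0$, then $P$ vanishes on the line, so $P=(b-\alpha a-\beta)A(a)$ with $A$ affine. The guards $z\pm(0,1)$ and $z'\pm(0,1)$ force $A=0$, which is excluded. Thus we may assume that $\kappa=-1$.

Now $P\ge-\ep$ at $v,v'$. By \eqref{four} applied to $P+\ep$, we cannot have $P\le-2\ep$ at both $z$ and $z'$. So the line is $L_x=0$ for some $x$, and $v,v'\in\bar S_x$. If both are sources, then $P\ge-\ep^2$ at $v,v'$ and $P\le0$ at $z,z'$. By \eqref{four} all four values are $O(\ep^2)$. Hence $P(x)=O(\ep^2)$, and $\ell(x)=P(x)+\ep>0$ for small $\ep$.
\end{proof}

\subsection{Test graphs of type III}
Let $D$ be a large multiple of $2^N$ and put $D_i=2^{-i}D$. Let $V^0$ be the set of words made of one star and $D_i-1$ letters $i$ for each $i\in[N]$. For $x\in V^0$ let $S_x$ consist of the $N$ words obtained by replacing the star with a letter. Let $U_i$ be the set of words obtained in this way with the letter $i$. Each $y\in U_i$ lies in exactly $D_i$ sets $S_x$, so $U_i$ has $h_i=\#V^0/D_i$ elements.

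Give each $x\in V^0$, independently, the label $k\in[M]$ with probability $2^{-k}$, and otherwise no label. Let $V_k$ consist of those $x$ with label $k$ such that, for every $i$, the source in $S_x\cap U_i$ lies in at most $2^{1-k}D_i$ sets with label $k$. By the law of large numbers, for large $D$ some labeling satisfies $n_k/2\le\#V_k\le2n_k$ for all $k$, where $n_k=2^{-k}\#V^0$. We use the weights \eqref{weights}. Since $n_k/h_i=2^{-k-i}D$ is large, this is a test graph.

\begin{lemma}\label{L-III}
Graphs of type III satisfy the lower bound in \eqref{goal}. They satisfy the upper bound if $q\le p\le r$.
\end{lemma}

\begin{proof}
The lower bound is proved as in Lemma~\ref{L-I}. Let $r\ge p$. A source $y\in U_i$ is joined to at most $2n_k/h_i$ targets in $V_k$, so Fact~\ref{F}(a) gives $\|T\one_{\{y\}}\|_{p,r}\lesssim\lambda M^w\nu(y)^{1/p}$. For $y\in U_i$ these functions have disjoint supports. By Fact~\ref{F}(c),
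\[
\|T(f\one_{U_i})\|_{p,r}\lesssim\lambda M^w\|f\one_{U_i}\|_p .
\]
Summing over $i$ gives $\|T\|_{p\to r}\lesssim\lambda N^{1-1/p}M^w$. The weights of the points of $S_x$ form a geometric sequence, so $T\one_E\lesssim\max_iT\one_{E\cap U_i}$. Using Fact~\ref{F}(c) again, we get $\|T\one_E\|_{p,r}\lesssim\lambda M^w\nu(E)^{1/p}$, and hence $\|T\|_{1\to r}\lesssim\lambda M^w$. Interpolation in $q$ \cite[Theorem 5.3.1]{BL} completes the proof.
\end{proof}

The induction below resembles the product constructions of point--box configurations, see \cite{BCSTT}.

\begin{lemma}\label{L-R3}
Every graph of type III has a model in $\RR^3$.
\end{lemma}

\begin{proof}
Consider the graph whose sources are all words in $[N]^n$ and whose targets are all words of length $n$ with one star. It suffices to find a model for it. Indeed, (M1) and (M2) are preserved if unwanted targets are turned into guards and unwanted sources are deleted.

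We work in the $(a,b)$-plane, mapped into $\RR^3$ by $(a,b,b^2)$. There $\mathcal F_3$ becomes the span of $1,a,b,a^2,b^2$. By induction on $n$ we build a model in which all the sets $\{\ell_x>0\}$ are ellipses.

For $n=1$ put the only target $x$ at the origin. Let $\ell_x=1-a^2-b^2$ and $Z=\{\ell_x<0\}$, and place the sources for the moment on the arc $a,b>0$ of the unit circle. Suppose that $\ell\ne0$ satisfies $\ell\le0$ on $Z$ and $\ell\ge0$ at two sources. Then the function
\[
\ell(a,\sqrt{1-a^2})=c\sqrt{1-a^2}+Q(a),\qquad\deg Q\le2,
\]
has two double zeros in $(0,1)$, so its third derivative has a zero there. This forces $c=0$ and then $Q=0$. Thus $\ell$ is a positive multiple of $\ell_x$, and (M2) holds. We pass to a finite $Z$ and push the sources slightly into the disc, which gives (M1).

For the induction step take two such models, with sources $U^1,U^2$, targets $V^1,V^2$, and finitely many guards. After a perturbation, no two points of one model share a coordinate. The product graph has sources $U^1\times U^2$ and targets $(V^1\times U^2)\cup(U^1\times V^2)$. Define
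\[
\pi\big((a_1,b_1),(a_2,b_2)\big)=(a_1+\ep a_2,\ \ep b_1+b_2).
\]
For $y\in U^2$ the map $\pi(\cdot,y)$ produces a copy of the first model, with its guards and ellipses, which we call a row. Columns are obtained from the second model by the maps $\pi(y,\cdot)$, $y\in U^1$. We take the union of all rows and columns. As $\ep\to0$, each row collapses into a horizontal line and each column into a vertical one. The limit of a vertex or guard lies on such a line only if the point belongs to that row or column. So (M1) holds for small $\ep$.

Condition (M2) is inherited for two vertices in a common row or column. For any other pair $v,v'$ the limit positions are distinct, and the line through them is none of the lines above. For small $\ep$ we can therefore choose $z,z'$ as in \eqref{four} outside all the closed ellipses. Add small neighborhoods of $z$ and $z'$ to $Z$. A function $\ell$ as in (M2) now vanishes on the line $L=0$ through $v$ and $v'$ and has a local maximum at $z$. Hence $\ell=-cL^2$. Since $v$ and $v'$ share no coordinate, $L^2$ contains the monomial $ab$, so $c=0$. Thus there is no such $\ell$, and (M2) holds.
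\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}\label{S5}

\begin{proof}[Proof of Theorem~\ref{T1}]
Suppose that Besicovitch families have at most $C$ members. It is known that $\MC$ is then of weak type $(1,1)$, see \cite{Al2}. We recall the reason. By monotone convergence it suffices to consider finitely many radii and a bounded part of a level set. Select balls with large averages in the order of decreasing radii, each centered at a point not yet covered. They cover the set, and none contains the center of another, so their overlap is at most $C$. Now the Marcinkiewicz theorem and Lemma~\ref{L-nec} give $\OC(\mu)=\Delta$.

In the opposite case take the graphs of type I with the parameters $(\lambda_n,N_n,M_n)$ from Lemma~\ref{L-convex}. By Lemmas~\ref{L-I} and~\ref{L-manifold}, the measure from Proposition~\ref{P} satisfies $\OC(\mu)=\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
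We again combine Lemma~\ref{L-convex} with Proposition~\ref{P}. For (a) we use graphs of type II and Lemmas~\ref{L-model}, \ref{L-II}, and~\ref{L-R4}. For (b) we use graphs of type III and Lemmas~\ref{L-model}, \ref{L-III}, and~\ref{L-R3}.
\end{proof}

\section{The planar case}\label{S6}

The proof of Theorem~\ref{T3} rests on the following idea. If the norm of $\MN$ is much larger than the restricted norm, then a nearly extremal $f$ has its integral over a typical disc spread over many levels. In the plane this forces $\MN f$ to be large at many different heights near that disc, which the restricted estimate does not allow.

\subsection{Two lemmas about discs}
We use a theorem of Mustafa and Ray \cite{MR}, see also \cite[Section 3]{DGM}. Given $n$ points in $\RR^3$ and $\ep\in(0,1]$, there are $O(1/\ep)$ subsets, each with at least $c\ep n$ elements, such that every half-space containing at least $\ep n$ of the points contains one of these subsets. The constants are absolute. The theorem extends to weighted points and open half-spaces, by replacing each point with a tight cluster of approximately proportional size.

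\begin{lemma}\label{L-cover}
There are absolute constants $C$ and $m_0\in\NN$ with the following property. Let $\psi=\sum_Dc_D\one_D$ be a finite sum over discs, with $c_D>0$, and let $\tau>0$. Then for each $D$ there is a family $\mathcal Q(D)$ of discs contained in $\{\psi>2^{-m_0}\tau\}$ which covers $D\cap\{\psi\ge\tau\}$, and
\[
\sum_Dc_D\,\#\mathcal Q(D)\le C\sum_Dc_D .
\]
\end{lemma}

\begin{proof}
We may assume that $\tau\le\Sigma:=\sum_Dc_D$. Identify $(a,b)\in\RR^2\times\RR$ with the set $\{y:|y|^2<a\cdot y+b\}$, which is a disc or is empty, and give the point $D$ the weight $c_D$. The discs containing a point $y$ form an open half-space $H_y$ of weight $\psi(y)$.

Apply the quoted theorem with $\ep=\tau/\Sigma$. For each of the resulting subsets take a centerpoint, that is, a point such that every half-space containing it carries at least a quarter of the weight of the subset. Let $P$ be the convex hull of these $O(\Sigma/\tau)$ points. Every open half-space meeting $P$ has weight at least $c\tau/4$, and every open half-space missing $P$ has weight less than $\tau$. In particular, each disc belonging to $P$ is contained in $\{\psi\ge c\tau/4\}$.

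By Euler's formula we can write $P$ as an intersection of closed half-spaces $G_i$ in such a way that the sets $A_i$ of vertices of $P$ on $\partial G_i$ satisfy $\sum_i\#A_i=O(\Sigma/\tau)$. This is clear also if $P$ has empty interior. Put $\mathcal Q(D)=\{D\}$ if $D\in P$, and $\mathcal Q(D)=\bigcup_{i:D\notin G_i}A_i$ otherwise. The complement of each $G_i$ has weight less than $\tau$, which gives the required count.

Finally, let $D\notin P$, $y\in D$, and $\psi(y)\ge\tau$. Then $H_y$ contains a segment from $D$ to $P$. This segment enters $P$ through a face $P\cap\partial G_i$ with $D\notin G_i$. So $H_y$ contains a vertex of that face, which means that $y$ is covered.
\end{proof}

For a disc $D$ and a Borel set $E$ define
\[
W_D(E)=\sup_{s>0}s\,\mu\big(D\cap\{\MN\one_E>s\}\big).
\]
This quantity increases with $E$, and $\mu(D\cap E)\le W_D(E)$ if $E$ is open.

\begin{lemma}\label{L-pencil}
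Let $D$ and $Q$ be discs with $\mu(D\cap Q)>0$. Then there is a disc $Q^*\supset D\cap Q$ such that
\[
\mu(Q^*)\le6\min\{W_D(Q),W_D(Q^*)\}.
\]
\end{lemma}

\begin{proof}
With the identification above, let $Q_t=(1-t)D+tQ$ for $t\in[0,1]$. These discs contain $D\cap Q$. For every $E$ the function $t\mapsto\mu(Q_t\cap E)$ is lower semicontinuous. Let $Q^*$ be a disc $Q_t$ of the least measure $\theta$.

We show that $W_D(Q_s)\ge\theta/6$ for every $s\in[0,1]$. For $t\in[0,s]$ we have $Q_t\subset D\cup Q_s$. So the relatively open nonempty sets
\[
\{t:\mu(Q_t\cap Q_s)>\theta/3\},\qquad\{t:\mu(Q_t\cap D)>\theta/3\}
\]
cover $[0,s]$, and therefore they have a common point $t$. Put $a=\mu(Q_t\cap Q_s)$ and $b=\mu(Q_t\cap D)$. Then $\MN\one_{Q_s}\ge a/(a+b)$ on $Q_t$, and $W_D(Q_s)\ge ab/(a+b)\ge\theta/6$.
\end{proof}

\subsection{Proof of Theorem~\ref{T3}}
We may assume that $r>1$. Let $\|\MN\one_E\|_{p,r}\le C_0\mu(E)^{1/p}$ for all $E$. From now on implicit constants may also depend on $C_0$. They remain bounded when $(p,r,C_0)$ varies in a compact set with $1<r\le p$.

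It suffices to prove that the norm $A$ of $\MN$ on $L^{p,r}(\mu)$ satisfies $A\lesssim1$ whenever it is finite. Indeed, since $\MN\one_E\le1$, the hypothesis holds for $(\kappa p,\kappa r)$, $\kappa\in(1,2]$, with the constant $C_0^{1/\kappa}$. For these exponents the norm is finite by the Marcinkiewicz theorem. One then lets $\kappa\to1$, using simple functions and Fatou's lemma. So let $A<\infty$.

\smallskip
\emph{Step 1. Linearization.} Only countably many discs are needed to define $\MN$. By duality there are finitely many discs $D$, disjoint sets $E_D\subset D$, and $g\ge0$ with $\|g\|_{p',r'}\le1$, such that the function
\[
\phi=\sum_Dc_D\one_D,\qquad c_D=\frac1{\mu(D)}\int_{E_D}g\,d\mu>0,
\]
satisfies $\|\phi\|_{p',r'}\gtrsim A$. We claim that for every $h\ge0$,
\begin{equation}\label{G}
\sum_Dc_DG_D(h)\lesssim\|h\|_{p,r},\qquad\text{where}\quad G_D(h)=\Big(\sum_{j\in\ZZ}\big(2^jW_D(\{h>2^j\})\big)^r\Big)^{1/r}.
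\end{equation}
To see this, put $\mathcal NE=\sup_j2^j\MN\one_{\{\MN\one_E>2^j\}}$. By Fact~\ref{F}(c) and the hypothesis, used twice,
\[
\|\mathcal NE\|_{p,r}^r\lesssim\sum_j2^{jr}\mu(\{\MN\one_E>2^j\})^{r/p}\simeq\|\MN\one_E\|_{p,r}^r\lesssim\mu(E)^{r/p}.
\]
By Fact~\ref{F}(c) again, the function $\mathcal Gh=(\sum_j(2^j\mathcal N\{h>2^j\})^r)^{1/r}$ satisfies $\|\mathcal Gh\|_{p,r}\lesssim\|h\|_{p,r}$. On $D$ we have $W_D(E)\le2\mu(D)\,\mathcal NE$. So the left side of \eqref{G} is at most $2\int g\,\mathcal Gh\,d\mu$, which proves the claim.

Next we define a function dual to $\phi$. Consider the open sets $O_k=\{\phi>2^k\}$ and put
\[
a_k=2^k\mu(O_k)^{1/p'},\qquad b_k=2^{k(r'-1)}\mu(O_k)^{r'/p'-1},\qquad f=\sum_{k\in\ZZ}b_k\one_{O_k},
\]
with $b_k=0$ if $\mu(O_k)=0$. Then $\|a\|_{\ell^{r'}}\simeq\|\phi\|_{p',r'}$ and $\int f\phi\,d\mu\ge\|a\|_{\ell^{r'}}^{r'}$. Note that $b_k=a_k^{r'-1}\mu(O_k)^{-1/p}$. Among the indices $k$ with $\mu(O_k)\in(2^{j-1},2^j]$ we have $a_k\simeq2^{k+j/p'}$, so the sum of the corresponding $b_k$ is $\lesssim2^{-j/p}\max a_k^{r'-1}$. Fact~\ref{F}(a) gives $\|f\|_{p,r}\lesssim\|a\|_{\ell^{r'}}^{r'-1}$. Therefore
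\begin{equation}\label{J}
J:=\sum_Dc_D\int_Df\,d\mu=\int f\phi\,d\mu\gtrsim A\|f\|_{p,r}.
\end{equation}
On $O_k\setminus O_{k+1}$ the function $f$ equals $t_k=\sum_{l\le k}b_l$. Since $r'\ge p'$, we have $b_{l+1}\le2^{r'-1}b_l$, and hence
\begin{equation}\label{doubling}
t_k\le t_{k+1}\le2^{r'-1}t_k.
\end{equation}

\smallskip
\emph{Step 2. Choice of a disc.} Let $v_k(D)$ be the integral of $f$ over $D\cap(O_k\setminus O_{k+1})$. Fix $k$. For each $j\in\ZZ$ apply Lemma~\ref{L-cover} with $\tau=2^k$ to the family $\mathcal D_j=\{D:v_k(D)>2^j\}$. For $D\in\mathcal D_j\setminus\mathcal D_{j+1}$ call the resulting cover $\mathcal Q_k(D)$. Its discs lie in $O_{k-m_0}$. Let $n_k(D)$ be their number, and let $e_k(D)$ be the integral of $f$ over the part of $D\cap O_k$ which they do not cover. If $v_k(D)=0$, put $n_k(D)=e_k(D)=0$. Then
\[
\sum_Dc_Dn_k(D)v_k(D)\lesssim\sum_j2^j\sum_{D\in\mathcal D_j}c_D\lesssim\sum_Dc_Dv_k(D).
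\]
A point $y$ can be uncovered in $D\in\mathcal D_j\setminus\mathcal D_{j+1}$ only if the discs of $\mathcal D_j$ containing $y$ have total weight less than $2^k$. Taking the least such $j$, we see that all the discs in which $y$ is uncovered have total weight less than $2^k$. Thus $\sum_Dc_De_k(D)\le2^k\int_{O_k}f\,d\mu$. Summation over $k$ yields
\[
\sum_Dc_D\sum_k\big(n_k(D)v_k(D)+e_k(D)\big)\lesssim J.
\]
By \eqref{G} and \eqref{J} we also have $\sum_Dc_D\big(G_D(\MN f)+AG_D(f)\big)\lesssim J$.

So there is a disc $D$ for which the sum of these quantities is $\lesssim\int_Df\,d\mu$. We fix it and drop it from the notation. We multiply $f$, and with it $t_k$, $v_k$, and $e_k$, by a constant so that $d\sigma=f\one_D\,d\mu$ is a probability measure. As $G(th)\le2tG(h)$ for $t>0$, we obtain
\begin{equation}\label{K}
\sum_kv_k=1,\qquad G(\MN f)+AG(f)+\sum_k(n_kv_k+e_k)\le K
\end{equation}
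with some $K\lesssim1$. Put $\eta=K/A$. It remains to reach a contradiction when $\eta$ is small enough in terms of $K$ and $r$.

\smallskip
\emph{Step 3. Heavy heights.} By \eqref{K} we have $sW(\{f>s\})\le2\eta$ for all $s>0$, and the sets $\{f>s\}$ are open. Together with \eqref{doubling} this gives
\begin{equation}\label{flat}
\sigma(\{s<f\le2s\})\le4\eta,\qquad W(Q)\lesssim\eta/t_k\quad\text{for }Q\in\mathcal Q_k.
\end{equation}
In particular, $v_k\le4\eta$. Let $n=\lceil2K\rceil$. Call $k$ \emph{good} if $v_k>0$, $n_k\le n$, and $e_k\le\sqrt\eta$. By \eqref{K}, for small $\eta$,
\begin{equation}\label{good}
\sum_{k\text{ good}}v_k\ge1-\tfrac12-4K\sqrt\eta\ge\tfrac14.
\end{equation}

Choose $1=\ep_0>\ep_1>\dots>\ep_{n+1}>0$, depending only on $K$ and $r$, such that
\begin{equation}\label{eps}
\sum_{m=0}^n\big(1+(12K/\ep_m)^r\big)(n+1)\ep_{m+1}<\tfrac14.
\end{equation}
Call $j\in\ZZ$ \emph{$m$-heavy} if $2^jW(\{\MN f>2^j\})\ge\ep_m/12$. By \eqref{K} there are at most $(12K/\ep_m)^r$ such integers.

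Suppose that $Q\in\mathcal Q_k$ and $\sigma(Q)\ge\ep_m$. We claim that there is an $m$-heavy $j$ with
\begin{equation}\label{heavy}
2^j\ge t_k,\qquad\mu(D\cap Q)\le2^{-j}.
\end{equation}
Take $Q^*$ from Lemma~\ref{L-pencil}, put $\theta=\mu(Q^*)$, and define $j$ by $2^j<\ep_m/\theta\le2^{j+1}$. Then $\MN f>2^j$ on $Q^*$ and $W(Q^*)\ge\theta/6$, so $j$ is $m$-heavy. Also $\mu(D\cap Q)\le\theta\le2^{-j}$. Finally, $\theta\le6W(Q)\lesssim\eta/t_k$ by \eqref{flat}, which gives $2^j\ge t_k$ for small $\eta$.

\smallskip
\emph{Step 4. Conclusion.} Let $k$ be good. Since $\mathcal Q_k$ has at most $n$ members, there is $m=m(k)\in\{0,\dots,n\}$ such that none of them satisfies $\ep_{m+1}\le\sigma(Q)<\ep_m$. Let $j=j(k)$ be the least $m$-heavy integer with $2^j\ge t_k$, and put $j=\infty$ if there is none. Every $Q\in\mathcal Q_k$ satisfies
\[
\sigma\big(Q\cap\{f\le\ep_{m+1}2^j\}\big)\le\ep_{m+1}.
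\]
This is obvious if $\sigma(Q)<\ep_{m+1}$, and otherwise it follows from \eqref{heavy} and the minimality of $j$. Adding the uncovered part and using \eqref{flat}, we get for small $\eta$
\[
\sigma\big(O_k\cap\{f\le2^j\}\big)\le n\ep_{m+1}+\sqrt\eta+4\eta\lceil\log_2(1/\ep_{m+1})\rceil\le(n+1)\ep_{m+1}.
\]

Now fix a pair $(m,j)$ and apply this to the least good $k$ with $(m(k),j(k))=(m,j)$. For every good $l$ with the same pair, $O_l\setminus O_{l+1}$ is contained in $O_k\cap\{f\le2^j\}$. Hence the sum of the corresponding $v_l$ is at most $(n+1)\ep_{m+1}$. For each $m$ there are at most $1+(12K/\ep_m)^r$ possible values of $j$. So \eqref{eps} contradicts \eqref{good}. Thus $\eta\gtrsim1$, that is, $A\lesssim1$. \qed

\section{Further comments}\label{S7}

Theorem~\ref{T3} leads to a complete description of the planar sets $\Omega(\mu)$ in the range $r\le p$. It shows that, for $\mu$ with infinite support, the part of $\Omega(\mu)$ in $\{w\ge1/p\}$ is cut out of $\Delta$ by a condition $w\le w_0$ or $w<w_0$. Each of these conditions occurs. Indeed, a graph of type I with $N=1$ has a single source. Place its targets at $(j,0)$, $j\in[n]$, and the source at $(0,-n^2)$. Let $\ell_j=\frac19-(z_1-j)^2-z_2$, and let $Z$ be the set where all $\ell_j$ are negative. If $\ell\in\mathcal F_2$ satisfies $\ell\le0$ on $Z$ and $\ell\ge0$ at two targets, then $\ell=cz_2$ by \eqref{four}, and so $\ell=0$. Thus we have a model in $\RR^2$. It remains to apply Proposition~\ref{P} with $M\in\NN$ and $\lambda=M^{-w_0}$ or $\lambda=M^{-w_0}\log(2M)$.

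Two questions remain open. The first is to describe the planar sets in the range $r>p$. The second is whether every admissible set occurs in $\RR^3$. By Theorems~\ref{T2} and~\ref{T3}, the least Euclidean dimension in which all of them occur is $3$ or $4$.

\begin{thebibliography}{99}
\bibitem{Ag} A. A. Agrachev, \emph{Any sub-Riemannian metric has points of smoothness}, Dokl. Math. 79 (2009), 45--47; updated version, arXiv:0808.4059.
\bibitem{Al1} J. M. Aldaz, \emph{An example on the maximal function associated to a nondoubling measure}, Publ. Mat. 49 (2005), 453--458.
\bibitem{Al2} J. M. Aldaz, \emph{Kissing numbers and the centered maximal operator}, J. Geom. Anal. 31 (2021), 10194--10214.
\bibitem{BCSTT} A. Basit, A. Chernikov, S. Starchenko, T. Tao, C.-M. Tran, \emph{Zarankiewicz's problem for semilinear hypergraphs}, Forum Math. Sigma 9 (2021), e59.
\bibitem{BS} C. Bennett, R. Sharpley, \emph{Interpolation of Operators}, Academic Press, 1988.
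\bibitem{BL} J. Bergh, J. L\"ofstr\"om, \emph{Interpolation Spaces. An Introduction}, Springer, 1976.
\bibitem{BuL} T. A. Bui, F. K. Ly, \emph{Non-centered maximal operators over $\ell^q$ balls for exponential and Laguerre-type measures}, arXiv:2611.04250.
\bibitem{DGM} K. Dutta, A. Ghosh, S. Moran, \emph{Uniform brackets, containers, and combinatorial Macbeath regions}, arXiv:2111.10048.
\bibitem{Er} J. Erickson, \emph{On the relative complexities of some geometric problems}, Proc. 7th Canadian Conference on Computational Geometry (1995), 85--90.
\bibitem{K1} D. Kosz, \emph{Maximal operators in nondoubling metric measure spaces}, doctoral dissertation, arXiv:2110.12920.
\bibitem{K2} D. Kosz, \emph{Boundedness properties of maximal operators on Lorentz spaces}, Ann. Fenn. Math. 48 (2023), 515--535.
\bibitem{LR} E. Le Donne, S. Rigot, \emph{Besicovitch covering property on graded groups and applications to measure differentiation}, J. Reine Angew. Math. 750 (2019), 241--297; arXiv:1512.04936.
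\bibitem{Li} H.-Q. Li, \emph{La fonction maximale de Hardy--Littlewood sur une classe d'espaces m\'etriques mesurables}, C. R. Math. Acad. Sci. Paris 338 (2004), 31--34.
\bibitem{MR} N. H. Mustafa, S. Ray, \emph{$\varepsilon$-Mnets: hitting geometric set systems with subsets}, Discrete Comput. Geom. 57 (2017), 625--640.
\bibitem{NSW} A. Nagel, E. M. Stein, S. Wainger, \emph{Balls and metrics defined by vector fields I: basic properties}, Acta Math. 155 (1985), 103--147.
\bibitem{NSSS} A. Nowak, E. Sasso, P. Sj\"ogren, K. Stempak, \emph{On non-centered maximal operators related to a non-doubling and non-radial exponential measure}, arXiv:2209.04236.
\bibitem{Sj} P. Sj\"ogren, \emph{A remark on the maximal function for measures in $\RR^n$}, Amer. J. Math. 105 (1983), 1231--1233.
\bibitem{ST} E. Szemer\'edi, W. T. Trotter, \emph{Extremal problems in discrete geometry}, Combinatorica 3 (1983), 381--392.
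\end{thebibliography}

\end{document}
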